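# Metastability and the spectral gap of the infinite-range dissipative quantum Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spectral gap of the Lindblad generator of $N$ spins with all-to-all Ising interaction, a transverse field, and local and collective decay. For a uniform field, the gap stays bounded below when the mean-field equilibrium is unique and nondegenerate. It has order $N^{-1/3}$ at spinodal points and $N^{-1/2}$ at critical points. In the bistable region it obeys an Eyring–Kramers formula with an explicit exponent and prefactor. The exponent is an energy barrier computed from a purification of the stationary state, which proves a conjecture of Noachtar and Clerk for this model. Without collective decay, we obtain the exponent for site-dependent fields as well. The proofs rest on a general comparison between Lindblad generators with hidden time-reversal symmetry and self-adjoint operators.

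## 1. Introduction

How long a large system remains in the wrong phase is a basic question in the theory of first-order phase transitions. For classical systems in thermal equilibrium, the answer goes back to Eyring (1935) and Kramers (1940). The lifetime is exponential in a free energy barrier, and its prefactor depends on the motion near a saddle point. Driven quantum systems that lose energy by spontaneous emission also exhibit bistability, as has been observed in gases of Rydberg atoms [Carr et al. (2013)]. However, their stationary states are not thermal and their generators are not self-adjoint. It is therefore not clear what should replace the free energy. We answer this question for a standard model of such systems, and we determine how its slowest relaxation rate depends on the number of spins.

The observables of a Markovian open system with a finite-dimensional Hilbert space $\mathcal H$ evolve under a *Lindblad generator*
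$$
\mathcal LX=i[H,X]+\sum_e\Bigl(L_e^*XL_e-\tfrac12L_e^*L_eX-\tfrac12XL_e^*L_e\Bigr),
$$
where $H=H^*$ and the $L_e$ are finitely many *jump operators*. Its *gap* is
$$
\operatorname{gap}(\mathcal L)=\min\{-\operatorname{Re}z: z\neq0\text{ is an eigenvalue of }\mathcal L\}.
$$
In the *infinite-range dissipative Ising model*, $\mathcal H=(\mathbb C^2)^{\otimes N}$. Writing $\sigma_j^-=|0\rangle\langle1|_j$, $\sigma_j^+=(\sigma_j^-)^*$ and $n_j=\sigma_j^+\sigma_j^-$, the model is given by
$$
\begin{gathered}
H=\sum_{j}\frac{\Omega_j}{2}(\sigma_j^++\sigma_j^-)-\Delta\sum_jn_j+\frac VN\sum_{i<j}n_in_j,\\
L_j=\sigma_j^-\quad(1\le j\le N),\qquad L_0=\sqrt{\Gamma/N}\sum_j\sigma_j^- .
\end{gathered}\tag{1}
$$
Here $\Delta,V\in\mathbb R$, $\Gamma\ge0$, and the local decay rate is the unit of frequency. We write $\mathcal L_N$ for the generator and $\lambda_N$ for its gap on the full $4^N$-dimensional space of observables.

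For some parameters, the mean-field equations of (1) have two stable equilibria. Lee, Häffner and Cross (2012) found in simulations that the finite system jumps between them. The associated intermittency and critical behavior were studied by Ates et al. (2012) and Marcuzzi et al. (2014). Numerical and semiclassical work indicates that the switching time is exponential in $N$ [Xiang et al. (2025)], and formal instanton methods have been developed for collective spin models [Ptaszyński, Chudak and Esposito (2026)]. The bottleneck theorem of Rakovszky et al. (2024) gives rigorous lower bounds on relaxation times of local quantum channels, but no matching upper bounds.

Much more is known about the stationary state. Roberts and Clerk (2023) computed it exactly, using a form of detailed balance called *hidden time-reversal symmetry* [Fagnola and Umanità (2010), Roberts, Lingenfelter and Clerk (2021)]. We state this symmetry in terms of the doubled system of Stannigel, Rabl and Zoller (2012). On $\mathcal H\otimes\mathcal H$, put $X^{\rm a}=X\otimes1$, $X^{\rm b}=1\otimes X$ and
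$$
G=i(H^{\rm a}-H^{\rm b})+\sum_e\Bigl(L_e^{{\rm a}*}L_e^{\rm b}-\tfrac12L_e^{{\rm a}*}L_e^{\rm a}-\tfrac12L_e^{{\rm b}*}L_e^{\rm b}\Bigr).
$$

**Standing Hypothesis 1.1.** *There is a unit vector $\Psi\in\mathcal H\otimes\mathcal H$ such that $X\mapsto X^{\rm a}\Psi$ is bijective, $G\Psi=0$, and $L_e^{\rm a}\Psi=L_e^{\rm b}\Psi$ for all $e$.*

Under this hypothesis, $\rho(X)=\langle\Psi,X^{\rm a}\Psi\rangle$ is a stationary state, and $\Psi$ is a purification of it.

Noachtar and Clerk (2026, Conjecture 1) proposed that $\Psi$ also determines the slow dynamics. Let $\nu_N$ be the law, in the state $\Psi$, of the total number of excitations in the two copies. They conjectured that, near a first-order transition, the exponential decay rate of the gap is the barrier height of the potential $-N^{-1}\log\nu_N$. This potential differs from the one obtained directly from $\rho$. The model (1) is the many-body example on which they tested the conjecture.

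In this paper, we prove the conjecture for (1) in all the cases solved by Roberts and Clerk, including those without permutation symmetry. For uniform fields, we also find the prefactor and the order of the gap on the boundary of the bistable region. We do not prove the conjecture for every generator satisfying Standing Hypothesis 1.1. Under one further algebraic assumption, however, we reduce the estimation of the gap to a self-adjoint problem.

The idea is that $G$ is similar to $\mathcal L$ and has the structure of a kinetic Fokker–Planck operator. For the Ising model, its overdamped part reduces to a classical birth and death chain with stationary law $\nu_N$. This allows us to use several known techniques. We use the modified norm of Dolbeault, Mouhot and Schmeiser (2015), and a Schur complement as in Bernard et al. (2022). Hypocoercivity and overdamped limits of Lindblad generators were studied earlier by Fang, Lu and Tong (2025) and Li and Lu (2025). The exchange of the two copies was used by Noachtar and Clerk (2026) to construct $\Psi$. For us, it plays the role that velocity reversal plays in Hérau, Hitrik and Sjöstrand (2011).

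The results are stated in Section 2. The general comparison is proved in Section 3, and the results for the Ising model in Section 4. Section 5 gives applications to collective jumps, disordered fields and mixing times. Section 6 constructs the approximate eigenvector needed for the prefactor.

## 2. Statement of the main results

### 2.1. Dark vectors and a self-adjoint comparison

Define
$$
S=-\tfrac12(G+G^*)=\tfrac12\sum_e(L_e^{\rm a}-L_e^{\rm b})^*(L_e^{\rm a}-L_e^{\rm b}).
$$
The elements of $\mathcal D=\ker S$ are called *dark vectors*. In particular, $\Psi$ is dark. Let $\Pi$ be the orthogonal projection onto $\mathcal D$, and let $U$ exchange the two factors of $\mathcal H\otimes\mathcal H$.

**Hypothesis 2.1.** *Every dark vector is fixed by $U$, and $S\ge1-\Pi$.*

The second condition can always be arranged by a change of the time unit. The first is a real restriction. For example, it fails for spin chains that are damped only at their ends.

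Put $Q=G\Pi$, and let $A$ be the restriction of $Q^*Q$ to $\mathcal D$. Denote its eigenvalues by $0=\alpha_0\le\alpha_1\le\cdots$, with $\alpha_r=\infty$ if $r\ge\dim\mathcal D$. Let $\Lambda\ge1$ be any constant such that
$$
\|(1-\Pi)G^*Q\varphi\|^2\le\Lambda^2\bigl(\|Q\varphi\|^2+\|A\varphi\|^2\bigr)\qquad\text{for all }\varphi\in\mathcal D.\tag{2}
$$
One can always take $\Lambda=\max(1,\|G\|)$. We write $a\wedge b=\min(a,b)$.

**Theorem 2.2.** *Assume Hypothesis 2.1 and $\alpha_1>0$.*

(a) *For all $\Phi\perp\Psi$ and $t\ge0$,*
$$
\|e^{tG}\Phi\|\le2\exp\Bigl(-\frac{\alpha_1\wedge1}{18\Lambda^2}\,t\Bigr)\|\Phi\|.
$$

(b) *If $\alpha_1\le1/4$, then $\mathcal L$ has a real eigenvalue in $[-2\alpha_1,0)$.*

*Consequently, $\rho$ is the only stationary state, and*
$$
\frac{\alpha_1\wedge1}{18\Lambda^2}\le\operatorname{gap}(\mathcal L)\wedge1\le4(\alpha_1\wedge1).\tag{3}
$$

### 2.2. The gap of the Ising model

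Our next hypothesis describes the cases in which the stationary state is known.

**Hypothesis 2.3.** *In (1), all $\Omega_j$ are positive. Moreover, either $\Gamma=0$ or the $\Omega_j$ are all equal.*

Put $g_j=\Omega_j/\sqrt2$, $[N]=\{1,\dots,N\}$ and
$$
\zeta(x)=\frac{1+\Gamma(1-x)}2+i\Bigl(\frac{Vx}2-\Delta\Bigr).
$$
In Section 4.1 we verify Standing Hypothesis 1.1 and Hypothesis 2.1 for this model, and show that
$$
\nu_N(k)\ \propto\ \prod_{l=0}^{k-1}|\zeta(l/N)|^{-2}\sum_{\eta\subset[N],\,|\eta|=k}\ \prod_{j\in\eta}g_j^2,\qquad0\le k\le N.\tag{4}
$$
The *barrier* of this distribution is
$$
B_N=\max_{0\le i\le k\le j\le N}\log\frac{\nu_N(i)\wedge\nu_N(j)}{\nu_N(k)}.
$$
The following result proves the conjecture of Noachtar and Clerk for (1). It does not require the parameters to be close to a phase transition.

**Theorem 2.4.** *Assume Hypothesis 2.3. Then, for all $N$,*
$$
cN^{-5}e^{-B_N}\le\lambda_N\wedge1\le CNe^{-B_N},
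$$
*where $c,C>0$ depend only on an upper bound for $|V|$, $|\Delta|$, $\Gamma$ and the $\Omega_j$.*

For a uniform field $\Omega_j=\Omega>0$ we can say more. Put $g=\Omega/\sqrt2$ and
$$
P(x)=x|\zeta(x)|^2-g^2(1-x),\qquad W(x)=\int_0^x\log\frac{y|\zeta(y)|^2}{g^2(1-y)}\,dy.
$$
The polynomial $P$ has degree one or three. It is negative for $x\le0$ and positive for $x\ge1$. Its real roots are the critical points of $W$ in $(0,1)$. Hence, the four cases below cover all parameter values.

**Theorem 2.5.** *Fix $\Omega>0$, $\Gamma\ge0$, $V$ and $\Delta$. There are constants $c,C>0$ such that the following hold for large $N$.*

(a) Monostability. *If $P$ has only one real root and it is simple, then $\lambda_N\ge c$.*

(b) Spinodal points. *If $P$ has a double root and a simple root, then $cN^{-1/3}\le\lambda_N\le CN^{-1/3}$.*

(c) Critical points. *If $P$ has a triple root, then $cN^{-1/2}\le\lambda_N\le CN^{-1/2}$.*

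(d) Bistability. *Suppose that $P$ has three roots $x_-<x_*<x_+$. Then the only eigenvalues of $\mathcal L_N$ with real part at least $-c$ are $0$ and $-\lambda_N$, and both are algebraically simple. Moreover,*
$$
\lambda_N=(1+o(1))\,\frac{\mu}{2\pi}\sum_{\pm}\frac{x_\pm}{x_*}\sqrt{\frac{W''(x_\pm)}{|W''(x_*)|}}\;e^{-N(W(x_*)-W(x_\pm))}.\tag{5}
$$
*Here $\mu$ is the unique positive solution of*
$$
\mu\Bigl(\mu+\kappa+\frac{\theta^2}{1+\mu}\Bigr)=-P'(x_*),\tag{6}
$$
*where $\kappa=1+\Gamma(1-x_*)$ and $\theta=g\,|1-\Gamma(1-x_*)/\zeta(x_*)|$. Formula (5) is locally uniform in the parameters within the bistable region.*

**Remark 2.6.** The mean-field equations for $x=2\langle n_j\rangle$ and $w=\langle\sigma_j^-\rangle$ are
$$
\dot w=-\zeta(x)w-\tfrac i2\Omega(1-x),\qquad\dot x=-x-2\Gamma|w|^2-2\Omega\operatorname{Im}w.
$$
Their equilibria correspond to the roots of $P$. Expanding the Jacobian determinant shows that (6) is the characteristic equation at $x_*$. Thus $\mu$ is the unstable eigenvalue at the saddle, as in the classical formula of Kramers. This interpretation is not needed in the proofs.

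## 3. Proof of Theorem 2.2

Hypothesis 2.1 is assumed throughout this section. We describe the structure of $G$ in Section 3.1, and prove the two parts of the theorem in Sections 3.2 and 3.3. Section 3.4 contains a refinement for the case in which only $\alpha_1$ is small.

### 3.1. The structure of the doubled generator

**Lemma 3.1.** *For every $X$, we have $GX^{\rm a}\Psi=(\mathcal LX)^{\rm a}\Psi$. In particular, $G$ and $\mathcal L$ are similar. Moreover,*
$$
UGU=G^*,\qquad\Pi G\Pi=0,\qquad\Pi G=-Q^*,\qquad UQ=-Q.
$$

*Proof.* Since $G\Psi=0$ and operators on different factors commute,
$$
GX^{\rm a}\Psi=[G,X^{\rm a}]\Psi=\Bigl(i[H,X]-\tfrac12\sum_e[L_e^*L_e,X]\Bigr)^{\rm a}\Psi+\sum_e[L_e^*,X]^{\rm a}L_e^{\rm b}\Psi.
$$
Replacing $L_e^{\rm b}\Psi$ by $L_e^{\rm a}\Psi$ gives the first assertion. The identity $UGU=G^*$ follows from the definition of $G$. Since $S\Pi=0$, we have $G^*\Pi=-Q$, and so $\Pi G=-Q^*$. Since $U\Pi=\Pi$, we get $UQ=G^*U\Pi=-Q$. Finally, $\Pi Q=\Pi UQ=-\Pi Q$. ∎

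As $G\Psi=G^*\Psi=0$, the space $\Psi^\perp$ is invariant under $G$ and $G^*$.

### 3.2. Exponential decay

The next lemma is the argument of Dolbeault, Mouhot and Schmeiser (2015). We give the proof because we need a rate that is linear in the smallest positive eigenvalue of $A$.

**Lemma 3.2.** *Let $G$ be any operator on a finite-dimensional Hilbert space. Let $\Pi$ be an orthogonal projection with*
$$
(G+G^*)\Pi=0,\qquad-\tfrac12(G+G^*)\ge1-\Pi,\qquad\Pi G\Pi=0.
$$
*Define $Q$ and $A$ as above, and assume (2). If all positive eigenvalues of $A$ are at least $\alpha\in(0,1]$, then*
$$
\|e^{tG}\Phi\|\le2e^{-\alpha t/(18\Lambda^2)}\|\Phi\|\qquad\text{for all }\Phi\perp\ker A.
$$

*Proof.* Both $G$ and $G^*$ vanish on $\ker A$. Hence the solution of $\dot\Phi=G\Phi$ remains orthogonal to $\ker A$. Its components $\varphi=\Pi\Phi$ and $\xi=(1-\Pi)\Phi$ satisfy
$$
\dot\varphi=-Q^*\xi,\qquad\dot\xi=Q\varphi+(1-\Pi)G\xi.
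$$
Let $Y=(1+A)^{-1}Q^*$, so that $\|Y\|\le1/2$ and $0\le QY\le1$. Define
$$
F=\|\Phi\|^2-\frac1{2\Lambda^2}\operatorname{Re}\langle\varphi,Y\xi\rangle,\qquad a^2=\langle\varphi,A(1+A)^{-1}\varphi\rangle.
$$
Then $\frac78\|\Phi\|^2\le F\le\frac98\|\Phi\|^2$ and $a^2\ge\alpha\|\varphi\|^2/2$. Applying (2) to $(1+A)^{-1}\varphi$ gives
$$
|\langle\varphi,Y(1-\Pi)G\xi\rangle|\le\Lambda a\|\xi\|.
$$
Therefore,
$$
\dot F\le-2\|\xi\|^2+\frac{\|\xi\|^2-a^2+\Lambda a\|\xi\|}{2\Lambda^2}\le-\|\xi\|^2-\frac{a^2}{4\Lambda^2}\le-\frac{\alpha}{9\Lambda^2}F.
$$
The result follows from Gronwall's inequality. ∎

When $\alpha_1>0$, the kernel of $A$ is spanned by $\Psi$. Thus Lemmas 3.1 and 3.2 prove Theorem 2.2(a), the uniqueness of $\rho$, and the lower bound in (3).

### 3.3. Existence of a small eigenvalue

Suppose that $0<\alpha_1\le1/4$. Let $G_\perp$ be the compression of $G$ to $\mathcal D^\perp$. For $0\le\lambda\le1/2$, the Hermitian part of $-G_\perp-\lambda$ is at least $1/2$. Its inverse therefore has norm at most $2$ and a nonnegative Hermitian part. Define an operator on $\mathcal D$ by
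$$
T(\lambda)=Q^*(-G_\perp-\lambda)^{-1}Q.
$$
Since $UG_\perp U=G_\perp^*$ and $UQ=-Q$, this operator is self-adjoint. It satisfies $0\le T(\lambda)\le2A$ and $T(\lambda)\Psi=0$.

The least eigenvalue of $T(\lambda)$ on $\mathcal D\cap\Psi^\perp$ is thus a continuous function of $\lambda$ that maps $[0,2\alpha_1]$ into itself. Let $\lambda$ be a fixed point, and let $\varphi$ be a corresponding eigenvector. With $\xi=(-G_\perp-\lambda)^{-1}Q\varphi$, we have
$$
G(\varphi+\xi)=-Q^*\xi+Q\varphi+G_\perp\xi=-\lambda(\varphi+\xi).
$$
Since $\varphi+\xi\perp\Psi$, part (a) excludes $\lambda=0$. This proves (b). The upper bound in (3) follows, being trivial when $\alpha_1>1/4$. ∎

### 3.4. Locating an isolated small eigenvalue

**Proposition 3.3.** *Let $0<c\le(\alpha_2\wedge1)/(36\Lambda^2)$, and suppose that $0<\alpha_1\le c^2/64$. Then the spectrum of $G$ in $\{\operatorname{Re}z\ge-c\}$ consists of two algebraically simple eigenvalues, $0$ and $-\lambda\in[-2\alpha_1,0)$. For every $\Phi\perp\Psi$,*
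$$
\bigl|\sqrt\lambda\,\|\Phi\|-\|S^{1/2}\Phi\|\bigr|\le\frac{18}c\,\|G\Phi\|.\tag{7}
$$

*Proof.* We work on $\Psi^\perp$. Let $\Pi_1$ be the orthogonal projection onto the eigenvector of $A$ for $\alpha_1$, and put $G_0=(1-\Pi_1)G(1-\Pi_1)$. Then $G-G_0=Q\Pi_1-\Pi_1Q^*$, which has norm at most $2\sqrt{\alpha_1}\le c/4$.

The operator $G_0$ satisfies the assumptions of Lemma 3.2 with the same $\Lambda$, and with $Q$ and $A$ replaced by $Q(1-\Pi_1)$ and $A(1-\Pi_1)$. Hence $\|e^{tG_0}(1-\Pi_1)\|\le2e^{-2ct}$. It follows that
$$
\|(z-G_0)^{-1}\|\le2/c\qquad\text{if }\operatorname{Re}z\ge-c\text{ and }|z|\ge c/2.
$$
By a Neumann series, every operator on the segment from $G_0$ to $G$ has resolvent bounded by $4/c$ in this region. The Riesz projection $\mathcal P$ of $G$ for the disk $|z|<c/2$ thus has rank one and norm at most $2$. Its eigenvalue is the one given by Theorem 2.2(b).

The function $(z-G)^{-1}(1-\mathcal P)$ is holomorphic in this disk. By the maximum principle, its norm at $z=0$ is at most $12/c$. Consequently, $\Phi'=(1-\mathcal P)\Phi$ satisfies
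$$
\|\Phi'\|\le\frac{12}c\|G\Phi\|,\qquad\|S^{1/2}\Phi'\|^2=-\operatorname{Re}\langle\Phi',(1-\mathcal P)G\Phi\rangle\le\frac{36}c\|G\Phi\|^2.
$$
Since $\|S^{1/2}\mathcal P\Phi\|^2=\lambda\|\mathcal P\Phi\|^2$, the triangle inequality gives (7). ∎

## 4. Properties of the doubled Ising model and proofs of Theorems 2.4 and 2.5

We now assume Hypothesis 2.3. The letters $c$ and $C$ denote positive constants that do not depend on $N$.

### 4.1. The dark vectors

At each site of the doubled system, we use the orthonormal basis
$$
|0\rangle=|00\rangle,\quad|t\rangle=\frac{|10\rangle+|01\rangle}{\sqrt2},\quad|s\rangle=\frac{|10\rangle-|01\rangle}{\sqrt2},\quad|d\rangle=|11\rangle.
$$
Let $E^j_{xy}$ be the operator $|x\rangle\langle y|$ at site $j$, and let $E_{xy}=\sum_jE^j_{xy}$. The total number of excitations is $M=E_{tt}+E_{ss}+2E_{dd}$. Put $\zeta_0(x)=\frac12+i(Vx/2-\Delta)$ and $J=E_{0s}-E_{sd}$.

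**Lemma 4.1.** *We have $G=-S+(Z_1+Z_0)-(Z_1+Z_0)^*$, where*
$$
\begin{aligned}
S&=E_{ss}+E_{dd}+\frac\Gamma NJ^*J,\\
Z_1&=\sum_jig_jE^j_{s0}+\zeta_0\Bigl(\frac{M-1}N\Bigr)E_{st}+\frac\Gamma{2N}E_{s0}E_{0t},\\
Z_0&=-\sum_jig_jE^j_{ds}+\frac\Gamma{2N}\bigl(E_{s0}E_{td}-E_{ds}E_{0t}-E_{ds}E_{td}\bigr).
\end{aligned}
$$

*Proof.* If $L_\pm=L^{\rm a}\pm L^{\rm b}$, the contribution of a jump operator $L$ to $G$ is
$$
-\tfrac12L_-^*L_-+\tfrac14(L_-^*L_+-L_+^*L_-).
$$
For $L=\sigma_j^-$, we have $L_-=\sqrt2(E^j_{0s}-E^j_{sd})$ and $L_+=\sqrt2(E^j_{0t}+E^j_{td})$. The local jumps therefore contribute $-E_{ss}-E_{dd}+\frac12(E_{st}-E_{ts})$. Summing $L_\pm$ over $j$ gives the terms containing $\Gamma$. The transverse field at site $j$ contributes $\frac i2\Omega_j(L_-+L_-^*)$.

The rest of $H$ equals $-\Delta n+Vn(n-1)/(2N)$, where $n=\sum_jn_j$. The operators $n^{\rm a}-n^{\rm b}=E_{st}+E_{ts}$ and $n^{\rm a}+n^{\rm b}=M$ commute. Hence this part contributes
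$$
i\Bigl(\frac{V(M-1)}{2N}-\Delta\Bigr)(E_{st}+E_{ts}).\qquad∎
$$

It follows that $\mathcal D$ is spanned by the configurations containing only the letters $0$ and $t$, and that Hypothesis 2.1 holds. We identify such a configuration with the set $\eta\subset[N]$ of sites carrying $t$. The operators $S$, $Z_0$, $Z_0^*$ and $Z_1^*$ vanish on $\mathcal D$. Thus, for $\varphi\in\mathcal D$,
$$
Q\varphi=\sum_jE^j_{s0}Q_j\varphi,\qquad Q_j=E^j_{00}\Bigl(ig_j+\zeta_0\Bigl(\frac{E_{tt}}N\Bigr)E^j_{0t}+\frac\Gamma{2N}E_{0t}\Bigr).\tag{8}
$$
In particular, $A=\sum_jQ_j^*Q_j$ and $\|Q\|^2\le CN$. The function $Q_j\varphi$ vanishes when $j\in\eta$. For $j\notin\eta$,
$$
Q_j\varphi(\eta)=ig_j\varphi(\eta)+\zeta_0(|\eta|/N)\varphi(\eta\cup j)+\frac\Gamma{2N}\sum_{l\notin\eta}\varphi(\eta\cup l).\tag{9}
$$
Under Hypothesis 2.3, all these expressions vanish for the unit vector
$$
\Psi(\eta)=\Psi(\varnothing)\prod_{j\in\eta}(-ig_j)\prod_{l=0}^{|\eta|-1}\zeta(l/N)^{-1}.\tag{10}
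$$
This recovers the solution of Roberts and Clerk (2023) and gives (4).

To complete the verification of Standing Hypothesis 1.1, let $\widehat\Psi(\eta,\eta')$ be the coefficient of $\Psi$ when the excited sites form the set $\eta$ in the first copy and $[N]\setminus\eta'$ in the second. It vanishes unless $\eta\subset\eta'$. In that case,
$$
\widehat\Psi(\eta,\eta')=2^{-(N-|\eta'\setminus\eta|)/2}\,\Psi\bigl([N]\setminus(\eta'\setminus\eta)\bigr).\tag{11}
$$
Hence $\widehat\Psi$ is triangular with a nonzero diagonal, and $X\mapsto X^{\rm a}\Psi$ is bijective.

### 4.2. Reduction to a birth and death chain

Write dark vectors as pointwise products $\varphi=\Psi f$, and put $m(\eta)=|\Psi(\eta)|^2$. If $f$ depends only on $k=|\eta|$, then (9) equals $ig_j\Psi(\eta)(f(k)-f(k+1))$. Since $g_j^2m(\eta)=|\zeta(k/N)|^2m(\eta\cup j)$, we obtain
$$
\|Q(\Psi f)\|^2=\mathcal E(f):=\sum_{k=1}^Nd_k\nu_N(k)|f(k)-f(k-1)|^2,\qquad d_k=k\Bigl|\zeta\Bigl(\frac{k-1}N\Bigr)\Bigr|^2.\tag{12}
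$$
This is the Dirichlet form of a birth and death chain with stationary law $\nu_N$. Let $0=\beta_0<\beta_1\le\cdots$ be its eigenvalues.

For a general $f$, let $\bar f(k)$ be its average under $m$ conditioned on $|\eta|=k$. Then $\bar\varphi=\Psi\bar f$ is the orthogonal projection of $\varphi$ onto the vectors just considered.

**Lemma 4.2.** *For every $\varphi\in\mathcal D$, we have $\|\varphi-\bar\varphi\|\le2\|Q\varphi\|$.*

*Proof.* We use Theorem 1.1 of Anari et al. (2024). Consider a probability measure on the $k$-subsets of $[N]$ whose generating polynomial is strongly log-concave. Its down-up walk deletes a uniformly chosen element, and then adds an element with probability proportional to the weight of the resulting set. The theorem states that this walk has spectral gap at least $1/k$.

For $m$ conditioned on $|\eta|=k$, the generating polynomial is a multiple of the elementary symmetric polynomial $e_k(g_1^2z_1,\dots,g_N^2z_N)$. It is real stable, and hence strongly log-concave. The Poincaré inequality of the walk reads
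$$
\sum_{|\eta|=k}m(\eta)|f(\eta)-\bar f(k)|^2\le\sum_{|\eta|=k-1}\min_{a\in\mathbb C}\sum_{j\notin\eta}m(\eta\cup j)|f(\eta\cup j)-a|^2.
$$
By (9), (10) and Hypothesis 2.3, there is a number $a(\eta)$, independent of $j$, such that
$$
|Q_j\varphi(\eta)|^2=|\zeta_0(|\eta|/N)|^2\,m(\eta\cup j)\,|f(\eta\cup j)-a(\eta)|^2\qquad(j\notin\eta).
$$
Since $|\zeta_0|\ge1/2$, summing over $k$ proves the lemma. ∎

*Proof of Theorem 2.4.* By (12), $\alpha_1\le\beta_1$. Conversely, let $\varphi\in\mathcal D\cap\Psi^\perp$. Lemma 4.2 gives
$$
\mathcal E(\bar f)\le2\|Q\varphi\|^2+2\|Q\|^2\|\varphi-\bar\varphi\|^2\le CN\|Q\varphi\|^2.
$$
Hence $\|\varphi\|^2\le(4+CN/\beta_1)\|Q\varphi\|^2$, and so $\alpha_1\ge c(\beta_1\wedge1)/N$.

We next estimate $\beta_1$. For $i<k\le j$, we have $d_k\ge1/4$ and
$$
\frac{\nu_N(i)\nu_N(j)}{\nu_N(k)}\le e^{B_N}\bigl(\nu_N(i)+\nu_N(j)\bigr).
$$
By the Cauchy–Schwarz inequality,
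$$
\operatorname{Var}_{\nu_N}(f)\le\mathcal E(f)\sum_{i<j}\sum_{k=i+1}^j\frac{\nu_N(i)\nu_N(j)}{d_k\nu_N(k)}\le4N^2e^{B_N}\mathcal E(f).
$$
If $B_N>0$, choose $i<k<j$ attaining the maximum. The indicator of $\{k,\dots,N\}$ has variance at least $(\nu_N(i)\wedge\nu_N(j))/2$ and energy $d_k\nu_N(k)$. Therefore,
$$
\frac{e^{-B_N}}{4N^2}\le\beta_1\wedge1\le CNe^{-B_N},\tag{13}
$$
the upper bound being trivial if $B_N=0$. Finally, $\|G\|\le CN$. The theorem follows from (3) with $\Lambda=CN$. ∎

### 4.3. A bound on $\Lambda$ that is uniform in $N$

For the rest of this section, the field is uniform. Then $A$ commutes with permutations of the sites, and $\bar\varphi$ is the symmetrization of $\varphi$. By Lemma 4.2, $A\ge1/4$ on the orthogonal complement of the symmetric vectors. Hence
$$
\alpha_r\wedge\tfrac14=\beta_r\wedge\tfrac14\qquad(0\le r\le N).\tag{14}
$$
The next lemma removes the remaining powers of $N$. It is a discrete Bochner inequality, in the spirit of Boudou et al. (2006).

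**Lemma 4.3.** *Inequality (2) holds with a constant $\Lambda$ independent of $N$.*

*Proof.* Put $w=Q\varphi$ and $w_j=Q_j\varphi$, so that $\|w\|^2=\sum_j\|w_j\|^2$. The vector $w$ lies in the span of the configurations with exactly one $s$ and no $d$. This span is preserved by $E_{0t}$. On it, $E_{sd}$ and $E_{td}$ vanish, $E_{ds}$ is an isometry, and $E_{0s}$ maps into $\mathcal D$ with norm at most $\sqrt N$. On $\mathcal D$, both $E_{s0}$ and $E_{dt}$ have norm at most $\sqrt N$. By Lemma 4.1, the vectors $Sw$, $Z_0w$ and $Z_0^*w$ therefore have norm at most $C\|w\|$. Since $Z_1^*w$ is dark,
$$
\|(1-\Pi)G^*w\|\le\|Z_1w\|+C\|w\|.
$$

We have $Z_1w=\sum_{i\ne j}E^i_{s0}E^j_{s0}\widetilde Q_iw_j$, where $\widetilde Q_i$ is obtained by replacing $E_{tt}$ with $E_{tt}+1$ in (8). Different unordered pairs $\{i,j\}$ give orthogonal vectors, and $\|\widetilde Q_i-Q_i\|\le C/N$. Thus
$$
\|Z_1w\|^2\le4\sum_{i\ne j}\|Q_iw_j\|^2+C\|w\|^2.
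$$
To bound the sum, we use the identity
$$
\sum_{i\ne j}\|Q_iw_j\|^2=\operatorname{Re}\sum_{i\ne j}\langle Q_iw_j,Q_jw_i\rangle+\frac12\sum_{i\ne j}\|[Q_i,Q_j]\varphi\|^2.\tag{15}
$$

Each $Q_j$ is a fixed polynomial in operators at site $j$ and in the averages $E_{tt}/N$ and $E_{0t}/N$. The commutator of an average $E_{xy}/N$ with a single-site operator, or with another average, has norm $O(1/N)$. Hence
$$
\|[Q_i,Q_j]\|+\|[Q_i^*,Q_j]\|\le C/N\qquad(i\ne j).
$$
The first term on the right of (15) is consequently at most
$$
\operatorname{Re}\sum_{i\ne j}\langle Q_j^*w_j,Q_i^*w_i\rangle+\frac CN\Bigl(\sum_j\|w_j\|\Bigr)^2\le\|A\varphi\|^2+C\|w\|^2.
$$

For the second term, observe that $Q_iQ_j\bar\varphi$ is supported on sets containing neither $i$ nor $j$. The transposition of $i$ and $j$ therefore fixes this vector. The same transposition maps it to $Q_jQ_i\bar\varphi$, because $\bar\varphi$ is symmetric. Thus $[Q_i,Q_j]\bar\varphi=0$. By Lemma 4.2, the second term is at most $C\|\varphi-\bar\varphi\|^2\le4C\|w\|^2$. ∎

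### 4.4. Proof of Theorem 2.5

We first estimate the eigenvalues of the chain.

**Lemma 4.4.** *Let $r$ be the largest multiplicity of a real root of $P$, and let $N$ be large. In cases (a)–(c) of Theorem 2.5, $\beta_1\ge cN^{-(r-1)/(r+1)}$. In cases (b) and (c), also $\beta_1\le CN^{-(r-1)/(r+1)}$. In case (d), $\beta_2\ge c$.*

*Proof.* The birth rates are $b_k=g^2(N-k)$, and
$$
\frac{\nu_N(k+1)}{\nu_N(k)}=\frac{b_k}{d_{k+1}},\qquad d_{k+1}-b_k=NP(k/N)+|\zeta(k/N)|^2.\tag{16}
$$
Cut $\{0,\dots,N\}$ at the points $\lfloor Nx\rfloor$ for which $P$ changes sign at $x$. Call such a point a *well* if the change is from negative to positive. Each resulting interval has exactly one well as an endpoint. List its points consecutively as $k_0,k_1,\dots$, starting from the well.

The wells are at distance at least $cN$ from $0$ and $N$. The jump rate from $k_l$ to $k_{l-1}$ therefore lies between $cN$ and $CN$. By (16),
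$$
\frac{\nu_N(k_l)}{\nu_N(k_{l-1})}\le\exp\bigl(-c|P(k_l/N)|+C/N\bigr).
$$
On $[0,1]$, $|P|$ is at least $c$ times the $r$th power of the distance to the real roots. Among $j\ge12$ consecutive integers, at least half have distance at least $j/24$ from all the points $Nx$ with $P(x)=0$. Putting $\ell_N=N^{r/(r+1)}$, we conclude that
$$
\nu_N(k_{l+j})\le Ce^{-c(j/\ell_N)^{r+1}}\nu_N(k_l)\qquad(j\ge0).
$$
If $f(k_0)=0$, it follows that
$$
\sqrt{\nu_N(k_l)}\,|f(k_l)|\le C\sum_{j=1}^le^{-c((l-j)/\ell_N)^{r+1}}\sqrt{\nu_N(k_j)}\,|f(k_j)-f(k_{j-1})|.
$$
The convolution kernel has sum at most $C\ell_N$. Young's inequality and the lower bound on the rates give
$$
\sum_k\nu_N(k)|f(k)|^2\le C\frac{\ell_N^2}N\mathcal E(f)
$$
whenever $f$ vanishes at all wells. There is one well in cases (a)–(c), and there are two in case (d). The lower bounds follow from the min–max principle.

If $r\ge2$, let $x$ be the multiple root. By (16), $\nu_N$ varies by a bounded factor on $\{|k-Nx|\le\ell_N\}$. Choose two tent functions of width comparable to $\ell_N$, with separated supports in this window. The Rayleigh quotient on their span is at most $CN/\ell_N^2$. This proves the upper bound. ∎

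Parts (a)–(c) of Theorem 2.5 now follow from (3), (14) and Lemmas 4.3 and 4.4.

Consider case (d). Apply Stirling's formula and the trapezoidal rule to (4). For a normalizing constant $c_N$,
$$
\nu_N(k)=c_N\frac{|\zeta(x)|}{\sqrt{x(1-x)}}\,e^{-NW(x)}\bigl(1+O(1/N)\bigr),\qquad x=k/N,\tag{17}
$$
uniformly on compact subsets of $(0,1)$. On all of $[0,1]$, we have $\nu_N(k)\le C\sqrt Nc_Ne^{-NW(x)}$. In particular, $B_N\ge cN$, and so $\alpha_1\to0$ by (13). Since $\alpha_2\ge c$ and $\Lambda\le C$, Proposition 3.3 applies with constants independent of $N$. This proves the assertion about the spectrum.

To prove (5), put
$$
h=|W''(x_*)|,\qquad\varepsilon_N=\sqrt N\,\nu_N(\lfloor Nx_*\rfloor),\qquad\nu_-=\sum_{k\le Nx_*}\nu_N(k),\qquad\nu_+=1-\nu_-.
$$
At a root of $P$, the amplitude $|\zeta(x)|/\sqrt{x(1-x)}$ equals $g/x$. Laplace's method therefore gives
$$
\frac{\varepsilon_N}{\nu_\pm}=(1+o(1))\frac{x_\pm}{x_*}\sqrt{\frac{W''(x_\pm)}{2\pi}}\,e^{-N(W(x_*)-W(x_\pm))}.\tag{18}
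$$
In particular, $\varepsilon_N=o(\nu_-\nu_+)$. The following proposition is proved in Section 6.

**Proposition 4.5.** *In case (d), for every $\delta>0$ there are vectors $\Phi_N\perp\Psi$ such that, for large $N$,*
$$
\|\Phi_N\|^2=\nu_-\nu_++O(\varepsilon_N),\qquad\|G\Phi_N\|^2\le\delta\varepsilon_N,\qquad\Bigl|\frac{\langle\Phi_N,S\Phi_N\rangle}{\varepsilon_N}-\frac\mu{\sqrt{2\pi h}}\Bigr|\le\delta.
$$

Insert these vectors into (7) and divide by $\sqrt{\varepsilon_N}$. Letting $N\to\infty$ and then $\delta\to0$, we obtain
$$
\lambda_N=(1+o(1))\frac{\mu}{\sqrt{2\pi h}}\Bigl(\frac{\varepsilon_N}{\nu_-}+\frac{\varepsilon_N}{\nu_+}\Bigr).
$$
Together with (18), this is (5). Local uniformity is verified at the end of Section 6. ∎

## 5. Applications

### 5.1. Collective jumps of Rydberg atoms

Lee, Häffner and Cross (2012) simulated the case $\Gamma=0$, $\Omega=1.5$, $V=10$ and $\Delta=3.4$. Here
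$$
P(x)=25x^3-34x^2+12.935x-1.125.
$$
Since $P(0.2)>0>P(0.6)$, there are three roots, approximately $0.12$, $0.49$ and $0.75$. By Theorem 2.5(d), there is exactly one slowly decaying mode for large $N$, and its rate is given by (5). All other decaying modes, including those without permutation symmetry, have rates bounded away from zero.

The critical case also occurs. For $\Gamma=0$, $\Omega=1$, $V=4$ and $\Delta=3/2$, we have $P(x)=4(x-\frac12)^3$. The gap then has order $N^{-1/2}$.

### 5.2. Disordered transverse fields

Theorem 2.4 applies when permutation symmetry is lost, and it allows any number of wells.

**Corollary 5.1.** *Let $\Gamma=0$. Suppose that the $\Omega_j$ lie in a fixed compact subset of $(0,\infty)$, and that their empirical distribution converges weakly to $\varpi$. Define*
$$
W_\varpi(x)=\int_0^x\log|\zeta(y)|^2\,dy-\inf_{u>0}\Bigl\{\int\log\Bigl(1+\frac{u\Omega^2}2\Bigr)\varpi(d\Omega)-x\log u\Bigr\}.
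$$
*Then*
$$
\lim_{N\to\infty}-\frac1N\log(\lambda_N\wedge1)=\max_{0\le x\le y\le z\le1}\bigl(W_\varpi(y)-\max\{W_\varpi(x),W_\varpi(z)\}\bigr).
$$

*Proof.* Write $e_k=e_k(g_1^2,\dots,g_N^2)$. The number $u^ke_k/\prod_j(1+ug_j^2)$ is the probability that a sum of independent Bernoulli variables equals $k$. For $0<k<N$, choose $u$ so that the mean is $k$. An integer mean of such a sum is a mode [Darroch (1964)], so the probability is then at least $1/(N+1)$. Hence, uniformly in $k$,
$$
\log e_k=\inf_{u>0}\Bigl\{\sum_j\log(1+ug_j^2)-k\log u\Bigr\}+O(\log N).
$$
For $k=0$ and $k=N$, this holds without the error term.

The functions $\log(1+u\Omega^2/2)$ are Lipschitz in $\log\Omega$, uniformly in $u$. By (4), $-N^{-1}\log\nu_N(k)$ therefore equals $W_\varpi(k/N)$ plus a term independent of $k$, up to a uniformly vanishing error. The infimum in the definition of $W_\varpi$ is finite, concave and upper semicontinuous on $[0,1]$, and hence continuous. Thus $B_N/N$ converges to the stated maximum, and Theorem 2.4 applies. ∎

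### 5.3. Mixing times

For a generator that is not self-adjoint, the gap alone need not control the time to reach equilibrium. Theorem 2.2(a) provides this control. Let $t_{\rm mix}$ be the first time at which every initial state has come within $1/4$ of $\rho$ in trace norm.

**Corollary 5.2.** *For a fixed uniform field and $N\ge2$, we have $t_{\rm mix}\le CN\log N/(\lambda_N\wedge1)$. In particular, $t_{\rm mix}$ is bounded by a polynomial in $N$ if and only if the parameters lie outside the bistable region.*

*Proof.* By (10) and (11), the diagonal entries of $\widehat\Psi$ are equal and have modulus at least $C^{-N}$. The ratio of the entry $(\eta,\eta')$ to a diagonal entry has modulus at most $C^{|\eta'\setminus\eta|}$. Expand the inverse of this triangular matrix as a sum over strictly increasing chains of sets. There are at most $N^N$ chains between two given sets, and so $\|\widehat\Psi^{-1}\|\le(CN)^N$.

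Consequently, $\|X\|\le(CN)^N\|X^{\rm a}\Psi\|$ for every $X$. Lemmas 3.1 and 4.3 and Theorem 2.2 yield
$$
\|e^{t\mathcal L_N}X-\rho(X)\|\le2(CN)^Ne^{-c(\lambda_N\wedge1)t}\|X\|.
$$
The upper bound follows by duality. In the bistable region, take $X$ to be an eigenvector for $-\lambda_N$. Then $\rho(X)=0$, and the left-hand side equals $e^{-\lambda_Nt}\|X\|$. This gives $t_{\rm mix}\ge c/\lambda_N$. ∎

## 6. Construction of the approximate eigenvector

In this section we prove Proposition 4.5. We first show that, near the saddle, $G$ converges to the generator of a linear diffusion in three variables. We then use the error-function solution introduced by Kramers (1940); see Bony, Le Peutrec and Michel (2022) for its use with general Fokker–Planck operators.

### 6.1. The local limit at the saddle

Let $|k,p,q\rangle$ be the normalized symmetric vector with $k$ letters $t$, $p$ letters $s$ and $q$ letters $d$. For $x\ne y$, the operator $E_{xy}$ changes one letter $y$ into $x$. The accompanying factor is $\sqrt{N_y(N_x+1)}$, where $N_x$ and $N_y$ are the letter counts before the change. By (10),
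$$
\Psi=\sum_k\psi(k)|k,0,0\rangle,\qquad|\psi(k)|^2=\nu_N(k),\qquad\frac{\psi(k+1)}{\psi(k)}=\frac{-ig\sqrt{N-k}}{\zeta(k/N)\sqrt{k+1}}.\tag{19}
$$

Call a family $f=(f_{pq})_{p,q\ge0}$ of smooth functions on $\mathbb R$ *admissible* if:

- only finitely many $f_{pq}$ are nonzero;
- $f_{00}(y)=1_{\{y>0\}}$ outside a compact set;
- all other $f_{pq}$ have compact support.

With $y_k=(k-Nx_*)/\sqrt N$, define, for large $N$,
$$
\Phi_N[f]=\sum_{k,p,q}\psi(k)f_{pq}(y_k)|k,p,q\rangle.
$$
Let $(\mathsf sf)_{pq}=\sqrt{p+1}f_{p+1,q}$ and $(\mathsf df)_{pq}=\sqrt{q+1}f_{p,q+1}$, with the usual adjoints. Put
$$
\tau=g\sqrt{1-x_*},\qquad\omega=-\frac{ig(1-x_*)}{\zeta(x_*)},\qquad\vartheta=-ig+\Gamma\bar\omega.
$$
Then $|\vartheta|=\theta$ and $\tau^2h=-P'(x_*)$. Define
$$
\begin{aligned}
S_\infty&=\kappa\,\mathsf s^*\mathsf s+\mathsf d^*\mathsf d,\\
G_\infty&=-S_\infty-i\tau\,\mathsf s^*\partial_y+i\tau\,\mathsf s(\partial_y+hy)+\vartheta\,\mathsf s^*\mathsf d-\bar\vartheta\,\mathsf d^*\mathsf s.
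\end{aligned}
$$
We use the inner product $\langle f,f'\rangle_h=\sum_{p,q}\int\overline{f_{pq}}\,f'_{pq}\,e^{hy^2/2}\,dy$. For admissible $f$, both $G_\infty f$ and $S_\infty f$ have compact support.

**Lemma 6.1.** *For every admissible $f$,*
$$
\varepsilon_N^{-1}\|G\Phi_N[f]\|^2\to\|G_\infty f\|_h^2,\qquad\varepsilon_N^{-1}\langle\Phi_N[f],S\Phi_N[f]\rangle\to\langle f,S_\infty f\rangle_h.
$$

*Proof.* The operators $G$ and $S$ change the letter counts by bounded amounts. Where $|y_k|$ is large, $\Phi_N[f]$ agrees with either $0$ or $\Psi$. Thus $G\Phi_N[f]$ and $S\Phi_N[f]$ are supported where $y_k$, $p$ and $q$ are bounded. We compute their coefficients in this range, divided by $\psi(k)$. The symbol $\simeq$ denotes equality up to $O(N^{-1/2})$.

The coefficient of $Z_1\Phi_N[f]$ at $(k,p+1,q)$, further divided by $\sqrt{p+1}$, is
$$
\begin{aligned}
&\simeq ig\sqrt{N-k}\,f_{pq}(y_k)+\zeta(k/N)\sqrt{k+1}\,\frac{\psi(k+1)}{\psi(k)}f_{pq}(y_{k+1})\\
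&=ig\sqrt{N-k}\,\bigl(f_{pq}(y_k)-f_{pq}(y_{k+1})\bigr)\simeq-i\tau\,\partial_yf_{pq}(y_k).
\end{aligned}
$$
The coefficient of $Z_1^*\Phi_N[f]$ at $(k,p-1,q)$, further divided by $\sqrt p$, is
$$
\begin{aligned}
&\simeq-ig\sqrt{N-k}\,f_{pq}(y_k)+\overline{\zeta((k-1)/N)}\,\sqrt k\,\frac{\psi(k-1)}{\psi(k)}f_{pq}(y_{k-1})\\
&\simeq ig\sqrt{N-k}\,\bigl(e^{W'(k/N)}f_{pq}(y_{k-1})-f_{pq}(y_k)\bigr)\simeq-i\tau(\partial_y+hy_k)f_{pq}(y_k).
\end{aligned}
$$
Here we used (19) and $W'(k/N)=-hy_k/\sqrt N+O(1/N)$.

For the remaining terms, (19) and $P(x_*)=0$ give
$$
\frac{\sqrt{k(N-k)}}N\,\frac{\psi(k+1)}{\psi(k)}\simeq\omega,\qquad\frac{\sqrt{k(N-k)}}N\,\frac{\psi(k-1)}{\psi(k)}\simeq\bar\omega.
$$
Up to the same error, the operators in Lemma 4.1 therefore act on $f$ as follows:

- $E_{ds}$ and $E_{sd}$ act as $\mathsf d^*\mathsf s$ and $\mathsf s^*\mathsf d$;
- $N^{-1}E_{s0}E_{td}$ and $N^{-1}E_{t0}E_{sd}$ both act as $\bar\omega\,\mathsf s^*\mathsf d$;
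- $N^{-1}E_{ds}E_{0t}$ and $N^{-1}E_{dt}E_{0s}$ both act as $\omega\,\mathsf d^*\mathsf s$;
- $N^{-1}E_{ds}E_{td}$ and its adjoint act as zero;
- $N^{-1}J^*J$ acts as $(1-x_*)\mathsf s^*\mathsf s$.

Hence $Z_0-Z_0^*$ acts as $\vartheta\,\mathsf s^*\mathsf d-\bar\vartheta\,\mathsf d^*\mathsf s$, $S$ acts as $S_\infty$, and $G$ acts as $G_\infty$. Finally, (17) gives
$$
\nu_N(k)/\varepsilon_N=N^{-1/2}e^{hy_k^2/2}(1+o(1))
$$
for bounded $y_k$. Both limits follow by convergence of Riemann sums. ∎

### 6.2. Proof of Proposition 4.5

Multiplying $\mathsf s$ and $\mathsf d$ by constants of modulus one is a unitary change of basis. After such a change,
$$
G_\infty=-S_\infty+\tau\,\mathsf s^*\partial_y+\tau\,\mathsf s(\partial_y+hy)+\theta(\mathsf d^*\mathsf s-\mathsf s^*\mathsf d).
$$
Regard $f_{pq}(y)$ as the Hermite coefficients of a function of $(y,u,v)$, with $(u,v)$ a standard Gaussian vector. Then $\mathsf s=\partial_u$, $\mathsf s^*=u-\partial_u$, $\mathsf d=\partial_v$ and $\mathsf d^*=v-\partial_v$. Thus
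$$
G_\infty=\tau u\,\partial_y+(\tau hy+\theta v-\kappa u)\partial_u-(\theta u+v)\partial_v+\kappa\,\partial_u^2+\partial_v^2.
$$
Writing $\mathbb E$ for the Gaussian expectation, we also have
$$
\langle f,S_\infty f\rangle_h=I(f):=\int\mathbb E\bigl[\kappa|\partial_uf|^2+|\partial_vf|^2\bigr]e^{hy^2/2}\,dy.
$$

We first find an exact solution of $G_\infty F=0$. Put
$$
c_1=\frac\mu{\tau h},\qquad c_2=\frac{\theta c_1}{1+\mu},\qquad\xi=y+c_1u+c_2v,\qquad D=\kappa c_1^2+c_2^2,\qquad\varsigma^2=c_1^2+c_2^2.
$$
Equation (6) is equivalent to $\tau=c_1(\mu+\kappa+\theta^2/(1+\mu))$. It implies
$$
G_\infty\xi=\mu\xi,\qquad D+\mu\varsigma^2=\mu/h.\tag{20}
$$
Let $\chi$ be the distribution function of a centered Gaussian variable with variance $D/\mu$, and put $F=\chi(\xi)$. Then $G_\infty F=\mu\xi\chi'(\xi)+D\chi''(\xi)=0$.

With $D'=D+2\mu\varsigma^2$, Gaussian integration and (20) give
$$
\mathbb E\,e^{-\mu\xi^2/D}=\sqrt{D/D'}\,e^{-\mu y^2/D'},\qquad\frac\mu{D'}-\frac h2=\frac{hD}{2D'}>0.\tag{21}
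$$
Therefore,
$$
I(F)=\frac\mu{2\pi}\int\mathbb E\bigl[e^{-\mu\xi^2/D}\bigr]e^{hy^2/2}\,dy=\frac\mu{\sqrt{2\pi h}}.
$$

We now approximate $F$ by admissible families. The Gaussian tail bound gives
$$
|F-1_{\{y>0\}}|^2\le e^{-\mu\xi^2/D}+1_{\{|c_1u+c_2v|\ge|y|\}}.
$$
By (20), $\varsigma^{-2}>h$. Together with (21), this bounds the expectation of the right-hand side by $Ce^{-h'y^2/2}$ for some $h'>h$. Since the left-hand side is at most one, Hölder's inequality yields
$$
\int\mathbb E\bigl[u^2|F-1_{\{y>0\}}|^2\bigr]e^{hy^2/2}\,dy<\infty.\tag{22}
$$
Choose a smooth, compactly supported $\varrho:\mathbb R\to[0,1]$ equal to one near zero, and define
$$
F_R=1_{\{y>0\}}+\varrho(y/R)\bigl(F-1_{\{y>0\}}\bigr).
$$
This function is smooth, and
$$
G_\infty F_R=\frac{\tau u}R\varrho'(y/R)\bigl(F-1_{\{y>0\}}\bigr).
$$
By (22), $\|G_\infty F_R\|_h\to0$ as $R\to\infty$. By dominated convergence, $I(F_R)\to I(F)$.

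For fixed $R$, all derivatives of $F_R$ are bounded. The Hermite coefficients of $F_R$ and $\partial_yF_R$ therefore decay faster than any power of $p+q$, uniformly in $y$. The truncations of $F_R$ to $p+q\le n$ are admissible, and they agree with $F_R$ outside a fixed compact interval in $y$. The coefficients of $G_\infty$ and $S_\infty$ grow at most linearly in $p+q$. Hence both $\|G_\infty\cdot\|_h$ and $I$ converge along the truncations. We can thus choose an admissible $f$ with
$$
\|G_\infty f\|_h^2<\delta,\qquad\bigl|I(f)-\mu/\sqrt{2\pi h}\bigr|<\delta.
$$

Let $\Phi_N$ be the projection of $\Phi_N[f]$ onto $\Psi^\perp$. Since $G\Psi=S\Psi=0$, Lemma 6.1 gives the last two assertions of the proposition. Moreover, $\Phi_N[f]$ agrees with $\sum_{k>Nx_*}\psi(k)|k,0,0\rangle$ outside a window of $\nu_N$-mass $O(\varepsilon_N)$. Both $\|\Phi_N[f]\|^2$ and $\langle\Psi,\Phi_N[f]\rangle$ therefore equal $\nu_++O(\varepsilon_N)$. It follows that $\|\Phi_N\|^2=\nu_-\nu_++O(\varepsilon_N)$. ∎

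It remains to verify the local uniformity in Theorem 2.5(d). Suppose that the parameters depend on $N$ and converge to a point of the bistable region. The roots of $P$ remain simple and separated, so the constants in Section 4 are uniform. In Lemma 6.1, center $y_k$ at the saddle for the current parameters, and use the family $f$ constructed for the limiting parameters. The errors $O(N^{-1/2})$ become $o(1)$, and the limits are unchanged. Hence (5) holds along every such sequence, which proves local uniformity.
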